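\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\x{\times}
\def\1{\mathbf{1}}
\def\xr{{\rm x}}
\def\vr{{\rm v}}
\def\CT{C([0,T])}
\def\DT{D([0,T])}
\def\Tr{{\rm Tr}}
\def\bp{\boxplus}

\title{Approximate viscosity solutions of path-dependent PDEs:\\ existence and regularity by a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorem of Bouchard, Loeper and Tan on approximate viscosity solutions of fully nonlinear, possibly degenerate, path-dependent PDEs. Existence, the moduli of continuity in space and time, and independence of the time grids all follow from one inequality between two path-frozen approximations. This inequality comes from the maximum principle and an explicit quartic barrier.
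\end{abstract}

\section{Introduction}

This paper is concerned with the path-dependent PDE (PPDE)
\begin{equation}\label{eq:PPDE}
-\partial_t\vr-F\big(t,\xr,\vr,\nabla_\xr\vr,\nabla^2_\xr\vr\big)=0~~\mbox{on }[0,T)\x\Om,\qquad \vr(T,\cdot)=g,
\end{equation}
in which $\Om$ is a space of continuous or c\`adl\`ag paths and the derivatives are those of Dupire \cite{Dupire}. Such equations rarely have smooth solutions, and several weak formulations are in use.

One line of work relies on test functions. They are tangent to the solution under a nonlinear expectation in \cite{EKTZ}, and pointwise in \cite{Zhou2,TangZhou}, where comparison rests on a smooth substitute for the uniform norm.

A second line proceeds by approximation, see e.g.\ \cite{CossoRusso,EkrenZhang}. Bouchard, Loeper and Tan \cite{BLT} freeze the path in $F$ along a time grid, solve the resulting finite family of classical PDEs, and call the limit along finer and finer grids an approximate viscosity solution. Their main result\footnote{References to statements and proofs of \cite{BLT} follow its arXiv version.} \cite[Theorem 2.12]{BLT} says that this limit exists, has explicit moduli of continuity, and is the same for all sequences of grids. Neither concavity nor uniform ellipticity is required.

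The proof in \cite{BLT}, which is the only one we know of, has four parts. A growth bound is obtained from controlled backward SDEs. By doubling the variables, the difference of two approximations is shown to be a subsolution of a Hamilton--Jacobi--Bellman equation, and it is then estimated through the associated stochastic control problem. Regularity in time requires a second family of backward SDEs and a change of measure. Finally, two sequences of grids are compared by means of a third one.

Here we replace the last three parts by one estimate, Proposition \ref{prop:key}, which compares two arbitrary grids, two paths and two starting times at once. Its proof consists in checking that an explicit function cannot be touched from below by the difference of the two approximations. That function is built from the polynomial
\begin{equation}\label{eq:defU}
U(m,x):=|x|^4+\big(m^2-|x|^2\big)^2,\qquad m\ge0,~x\in\R^d,
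\end{equation}
which also gives the growth bound. We use no probability, no auxiliary control problem and no result of \cite{BLT}. The only outside tools are the finite dimensional ones of \cite{CIL}.

Several ingredients have earlier sources. The use of Ishii's lemma, with the nonlinear and linear parts of $F$ treated separately, is taken from \cite{BLT}. The function $U$ is a polynomial variant of Zhou's functional $(\|\xr\|^2-|\xr_t|^2)^2/\|\xr\|^2+|\xr_t|^2$ from \cite{Zhou1}; see \cite{Zhou2,TangZhou} for its second order versions. Gomoyunov \cite{Gomoyunov} uses that functional to prove Lipschitz estimates for first order equations, and his argument is the closest to ours in spirit. Replacing a maximal inequality by a deterministic inequality is the idea of \cite{ABPST}. What we add is a barrier that also accounts for the error between two grids and for a shift of the starting time.

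Section \ref{sec:setting} sets up the approximations and states the theorem. Section \ref{sec:proof} contains the main estimate and the proof of the theorem.

\section{Approximate viscosity solutions of path-dependent PDEs}\label{sec:setting}

\subsection{Preliminaries}

Let $\DT$ be the set of $\R^d$-valued c\`adl\`ag paths on $[0,T]$, and $\CT$ the subset of continuous ones. For $\xr\in\DT$, we write $\|\xr\|_I:=\sup_{s\in I}|\xr_s|$, with $\sup\emptyset:=0$, and
$$
\|\xr\|:=\|\xr\|_{[0,T]},\qquad \xr_{t\wedge}:=(\xr_{t\wedge s})_{s\le T},\qquad \xr\bp_t x:=\xr\1_{[0,t)}+x\1_{[t,T]},\quad x\in\R^d.
$$
The path $\xr$ is \emph{stopped at $t$} if $\xr=\xr_{t\wedge}$. A \emph{grid} is a set $p=\{0=t_0<\dots<t_n=T\}$. Its mesh is denoted by $|p|$, and $\eta_p(s):=\max(p\cap[0,s])$. As in \cite{BLT}, two settings are treated together.

\paragraph{Case I: $\Om=\CT$.} Here $\rho_t(\xr,\xr'):=\|\xr-\xr'\|_{[0,t]}$, and $\Pi^p[\xr]$ is the piecewise linear interpolation of the values of $\xr$ on $p$. We put $\nu:=0$.

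\paragraph{Case II: $\Om=\DT$.} Here $\Pi^p[\xr]:=\xr\circ\eta_p$. A finite positive measure $\nu$ on $[0,T]$ is given, and
$$
\rho_t(\xr,\xr'):=\inf_{\phi}\Big(\|\phi-{\rm id}\|_{[0,t]}+\|\xr-\xr'\circ\phi\|_{[0,t]}\Big)+\int_{[0,t]}|\xr_s-\xr'_s|\,\nu(ds),
$$
where $\phi$ runs over the increasing homeomorphisms of $[0,t]$.

\medskip
In both cases, the \emph{frozen path} at time $s$ is
$$
P^p_s[\xr]:=\Pi^p\big[\xr_{\eta_p(s)\wedge}\big].
$$
The map $P^p_s$ is linear from $\DT$ to $\Om$ and does not increase $\|\cdot\|$. Set $\kappa:=1+\nu([0,T])$. A time change of $[0,t]$ fixes $t$ and can be extended by the identity. Hence the pseudometrics $\rho_t$ satisfy, for $t\le s$,
\begin{equation}\label{eq:rho}
|\xr_t-\xr'_t|\le\rho_t(\xr,\xr')\le\kappa\|\xr-\xr'\|_{[0,t]},\qquad
\rho_s(\xr,\xr')\le\rho_t(\xr,\xr')+\kappa\|\xr-\xr'\|_{(t,s]},
\end{equation}
and in particular
\begin{equation}\label{eq:rhostop}
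\rho_s(\xr_{t\wedge},\xr'_{t\wedge})\le(1+\kappa)\rho_t(\xr,\xr').
\end{equation}

A sequence of grids $\pi=(\pi^n)_{n\ge1}$ is \emph{admissible} if $|\pi^n|\to0$ and each atom of $\nu$ lies in $\pi^n$ for all large $n$. The sequences considered in \cite{BLT} are admissible. They are also nested, which we shall not need.

\begin{Lemma}\label{lem:approx}
Let $\pi$ be admissible and $\xr\in\Om$ be stopped at $t$. If $t<\tau\le T$ or $\tau=T$, then $\rho_\tau(\Pi^{\pi^n}[\xr],\xr)\to0$.
\end{Lemma}
\begin{proof}
In Case I, this is the uniform continuity of $\xr$. In Case II, $\xr$ is a uniform limit of step paths stopped at $t$, so by \eqref{eq:rho} we may assume that it is a step path. For large $n$, $\Pi^{\pi^n}$ merely moves each of its finitely many jump times $a$ to $a^n:=\min(\pi^n\cap[a,T])$. These points are distinct, and either $a^n<\tau$ or $a^n=a=T$. The piecewise affine time change of $[0,\tau]$ sending each $a^n$ to $a$ gives
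$$
\rho_\tau(\Pi^{\pi^n}[\xr],\xr)\le|\pi^n|+2\|\xr\|\sum_a\nu([a,a^n)).
$$
This tends to $0$, because $a^n=a$ for large $n$ when $a$ is an atom.
\end{proof}

We finally record the properties of $U$. With $\bar m:=m\vee|x|$ and a constant $C$ depending only on $d$,
\begin{equation}\label{eq:U}
\tfrac12\bar m^4\le U(\bar m,x)\le U(m,x)\le2\bar m^4,\qquad |D_xU(m,x)|\le C\bar m^3,\qquad|D^2_xU(m,x)|\le C\bar m^2.
\end{equation}
Indeed, $U(\bar m,x)$ is the sum of the squares of two numbers whose sum is $\bar m^2$, and $U(\bar m,x)=|x|^4$ if $|x|>m$. The other bounds follow from homogeneity. Thus $U$ is comparable to the fourth power of a running maximum $m$, and \emph{updating this maximum cannot increase $U$}.

\subsection{Definition of the approximations}

Fix a continuous, concave, non-decreasing function $\varpi_\circ$ on $\R_+$, with $\varpi_\circ(0)=0$ and $\varpi_\circ(a)\ge ca$ for some $c>0$. Set $\omega(a):=\sqrt{\varpi_\circ(a^2)}$; this is the function $\varpi'_\circ$ of \cite{BLT}. Then
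\begin{equation}\label{eq:omega}
\omega(a)\ge\sqrt c\,a,\qquad\omega(Ma)\le M\omega(a),\qquad a\ge0,~M\ge1.
\end{equation}
A function of $(t,\xr)$ is \emph{non-anticipative} if it depends on $\xr$ only through $\xr_{t\wedge}$. We denote by $\S^d$ the set of symmetric $d\x d$ matrices. The following is in force from now on.

\begin{Assumption}\label{ass}
The generator $F:[0,T]\x\Om\x\R\x\R^d\x\S^d\to\R$ is continuous in time and has the form
$$
F(t,\xr,y,z,\gamma)=H(t,\xr,y,z,\gamma)+r(t,\xr)y+\mu(t,\xr)\cdot z+\tfrac12\Tr\big[\sigma\sigma^\top(t,\xr)\gamma\big],
$$
where $H,r,\mu,\sigma$ are non-anticipative and $H$ is non-decreasing in $\gamma$. For some $L>0$, the quantities $|r(t,\xr)|$, $|\mu(t,0)|$, $|\sigma(t,0)|$, $|H(t,0,0,0,0)|$ and $|g(0)|$ are bounded by $L$, and, for all values of the arguments,
\begin{align*}
|f(t,\xr)-f(t,\xr')|&\le L\rho_t(\xr,\xr'),\qquad f\in\{r,\mu,\sigma\},\\
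|H(t,\xr,y,z,\gamma)-H(t,\xr,y',z',\gamma')|&\le L\big(|y-y'|+|z-z'|+|\gamma-\gamma'|\big),\\
|g(\xr)-g(\xr')|+|H(t,\xr,y,z,\gamma)-H(t,\xr',y,z,\gamma)|&\le L\,\omega\big(\rho_T(\xr,\xr')\big).
\end{align*}
\end{Assumption}

\begin{Remark}
The hypotheses of \cite[Theorem 2.12]{BLT}, namely Assumptions 2.3 and 2.11 there, imply Assumption \ref{ass}. The only point to check is that $\mu(\cdot,0)$ and $\sigma(\cdot,0)$ are bounded, which holds because $F-H$ is then continuous in time. We include this bound in $L$. Some such convention is unavoidable: for $d=1$, $F=\frac12\sigma^2\gamma$ with $\sigma>0$ constant, and $g(\xr)=|\xr_T|$, the modulus of continuity in time of the solution is proportional to $\sigma$.
\end{Remark}

We write $C$ for a constant that may change from line to line and depends only on $L$ and on the fixed data $(T,d,\kappa,\varpi_\circ)$. By \eqref{eq:rho}, \eqref{eq:rhostop} and \eqref{eq:omega}, whenever $1+\|\xr\|\le N$,
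\begin{gather}
|g(\xr)|+|\mu(t,\xr)|+|\sigma(t,\xr)|\le CN,\qquad|F(t,\xr,y,z,\gamma)|\le C\big(N+|y|+N|z|+N^2|\gamma|\big),\label{eq:growthF}\\
|H(t,\xr,y,z,\gamma)-H(t,\xr',y,z,\gamma)|\le C\omega\big(\rho_t(\xr,\xr')\big).\label{eq:H}
\end{gather}

\begin{Definition}\label{def:vp}
Given a grid $p=\{t_0<\dots<t_n\}$, a \emph{$p$-viscosity solution} is a map $v^p:[0,T]\x\DT\x\R^d\to\R$ such that $v^p(T,\xr,x)=g(\Pi^p[\xr])$ and, for each $i<n$, the following holds. On $[t_i,t_{i+1})\x\R^d$, the function $(s,x)\mapsto v^p(s,\xr,x)$ depends on $\xr$ only through $(\xr_{t_0},\dots,\xr_{t_i})$, has linear growth, and is a continuous viscosity solution of
\begin{equation}\label{eq:frozen}
-\partial_s\vp-F\big(s,P^p_{t_i}[\xr],\vp,D\vp,D^2\vp\big)=0.
\end{equation}
Moreover, it extends continuously to $s=t_{i+1}$ with the value $v^p(t_{i+1},\xr\bp_{t_{i+1}}x,x)$.

We abbreviate $v^p(s,\xr):=v^p(s,\xr,\xr_s)$. A \emph{$\pi$-approximate viscosity solution} of \eqref{eq:PPDE} is a pointwise limit of $v^{\pi^n}$ on $[0,T]\x\Om$.
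\end{Definition}

These are Definitions 2.2 and 2.6 of \cite{BLT}. Since only the values of $\xr$ on $p$ matter, allowing c\`adl\`ag paths in Case I changes nothing.

\begin{Proposition}\label{prop:vp}
Each grid $p$ has a unique $p$-viscosity solution. It is jointly continuous in $(s,\xr_{t_0},\dots,\xr_{t_i},x)$ for $s\in[t_i,t_{i+1})$, and, with $C$ independent of $p$,
\begin{equation}\label{eq:growth}
|v^p(s,\xr,x)|\le C\big(1+\|\xr\|+|x|\big).
\end{equation}
\end{Proposition}
\begin{proof}
(i) On the $i$-th interval, set $\vartheta:=(\xr_{t_0},\dots,\xr_{t_i})$, $m:=\max_{l\le i}|\xr_{t_l}|$ and
$$
N(x):=\big(1+U(m,x)\big)^{1/4},\qquad w(s,x):=Me^{\lambda(T-s)}N(x),\qquad M\ge1.
$$
By \eqref{eq:U}, $1+(m\vee|x|)\le3N$, $|DN|\le C$ and $|D^2N|\le C/N$. Hence \eqref{eq:growthF} shows that $w$ is a supersolution and $-w$ a subsolution of \eqref{eq:frozen} once $\lambda\ge C$.

We construct $v^p$ by backward induction, with $|v^p|\le w$, which implies \eqref{eq:growth}. The terminal value $\psi(\vartheta,x):=v^p(t_{i+1},\xr\bp_{t_{i+1}}x,x)$ is continuous and satisfies $|\psi|\le w(t_{i+1},\cdot)$. On the last interval, this follows from \eqref{eq:growthF} if $M\ge C$. On the others, it follows from the induction hypothesis and $U(m\vee|x|,x)\le U(m,x)$.

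(ii) Solving \eqref{eq:frozen} with this terminal value is classical. The generator is continuous, free of $x$, non-decreasing in $\gamma$, and Lipschitz in $(y,z,\gamma)$, locally uniformly in $\vartheta$. Therefore an upper semicontinuous subsolution and a lower semicontinuous supersolution, of linear growth and ordered at time $t_{i+1}$, are ordered on the whole strip. To see this, make the equation proper by an exponential change of unknown, subtract $\beta e^{\lambda'(T-s)}(1+|x|^2)$ from the subsolution with $\lambda'$ large, use comparison on a large ball \cite[Theorem 8.2]{CIL}, and let $\beta\downarrow0$. This gives uniqueness.

Next, given $(\vartheta_0,x_0)$ and $\beta>0$, the functions
$$
\psi(\vartheta_0,x_0)\pm\Big(\beta+M'\big(e^{\lambda'(t_{i+1}-s)}(1+|x-x_0|^2)-1\big)\Big)
$$
are a supersolution and a subsolution that enclose $\psi(\vartheta,\cdot)$ at time $t_{i+1}$, for $M',\lambda'$ large and all $\vartheta$ near $\vartheta_0$. With these barriers and $\pm w$, Perron's method \cite[Section 4]{CIL} yields a solution between $-w$ and $w$ that attains $\psi$. Stability under half-relaxed limits \cite[Section 6]{CIL} and comparison yield its joint continuity. The viscosity inequalities extend to $s=t_i$ by the usual penalization $\beta/(s-t_i)$.
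\end{proof}

\subsection{Existence, regularity and independence of the grids}

We can now state \cite[Theorem 2.12]{BLT}.

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $\pi$ be admissible.

\noindent{\rm(i)} The PPDE \eqref{eq:PPDE} has exactly one $\pi$-approximate viscosity solution $\vr$.

\noindent{\rm(ii)} For each $K>0$ there is a constant $C_K$, depending only on $K$, $L$ and the fixed data, such that
$$
|\vr(t,\xr')-\vr(t,\xr)|\le C_K\,\omega\big(\rho_t(\xr,\xr')\big),\qquad|\vr(t',\xr_{t\wedge})-\vr(t,\xr)|\le C_K\,\omega\big(|t'-t|^{1/2}\big)
$$
whenever $0\le t\le t'\le T$ and $\xr,\xr'\in\Om$ satisfy $\|\xr\|\vee\|\xr'\|\le K$.

\noindent{\rm(iii)} Every other admissible sequence $\pi'$ leads to the same function $\vr$.
\end{Theorem}

\section{A uniform estimate on the approximations}\label{sec:proof}

All three assertions will be deduced from the next proposition.

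\begin{Proposition}\label{prop:key}
Let $p,q$ be grids with $|p|\vee|q|\le\eps\le T$. Let $0\le t\le t'\le T$ and $\tau:=(t+\eps)\wedge T$. If $\xr,\xr'\in\Om$ are stopped at $t$ and $\|\xr\|\vee\|\xr'\|\le K$, then
$$
\big|v^p(t,\xr)-v^q(t',\xr')\big|\le C_K\,\omega(\delta),\qquad\delta:=\rho_\tau\big(\Pi^p[\xr],\Pi^q[\xr']\big)+|t'-t|^{1/2}+\eps^{1/4},
$$
where $C_K$ depends only on $K$, $L$ and the fixed data.
\end{Proposition}

We shall use the parabolic version of Ishii's lemma in the following form. It is \cite[Theorem 8.3]{CIL} after time reversal, combined with the two viscosity inequalities. The local bound on the time derivatives required there follows from the continuity of the generators.

\begin{Lemma}\label{lem:Ishii}
Let $G,G'$ be continuous on $[a,b]\x\R\x\R^d\x\S^d$ and non-decreasing in their last argument. Let $u$ be a continuous viscosity solution of $-\partial_s\vp-G(s,\vp,D\vp,D^2\vp)=0$ on $(a,b)\x\R^d$, and $u'$ one of the same equation with $G'$. Suppose that $\Psi$ is smooth and that $u(s,x)-u'(s,x')-\Psi(s,x,x')$ has a maximum over $(a,b)\x\R^{2d}$. Then, for each $\beta>0$, there are $\Gamma,\Gamma'\in\S^d$ such that, at the maximum point,
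$$
\begin{pmatrix}\Gamma&0\\0&-\Gamma'\end{pmatrix}\le D^2_{(x,x')}\Psi+\beta I_{2d},\qquad
-\partial_s\Psi\le G(s,u,D_x\Psi,\Gamma)-G'(s,u',-D_{x'}\Psi,\Gamma').
$$
\end{Lemma}

The barrier keeps track of three maxima along two continuations $X,X'$ of $\xr,\xr'$: the size of $X$, the distance from $X$ to $X'$, and the oscillation of $X$ on time windows of length $\eps$. To compare different starting times, we switch off the second equation before $t'$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
In this proof, $C$ may also depend on $K$. By \eqref{eq:rho}, $\delta\le C$. The case $t=T$ is the assumption on $g$, so let $t<T$. Replacing $(F,g)$ by $(-F(\cdot,\cdot,-y,-z,-\gamma),-g)$ preserves Assumption \ref{ass} and changes the signs of $v^p$ and $v^q$. It is thus enough to bound $v^p(t,\xr)-v^q(t',\xr')$ from above.

\medskip
\noindent(i) \emph{The barrier.} Put $\tau_l:=(t+l\eps)\wedge T$ for $l\ge0$, and $\theta:=t'\vee\tau$. Let $t=s_0<\dots<s_J=T$ be the points of $p\cup q\cup\{t',\tau_0,\tau_1,\dots\}$ that lie in $[t,T]$. Fix $j<J$ and let $k$ be such that $[s_j,s_{j+1}]\subset[\tau_k,\tau_{k+1}]$. Consider any two c\`adl\`ag paths $X,X'$ that are stopped at $s_j$ and agree with $\xr,\xr'$, respectively, on $[0,t]$. For $x,x'\in\R^d$, write
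$$
\tilde X:=X\bp_{s_{j+1}}x,\qquad\tilde X':=X'\bp_{s_{j+1}}x'.
$$
On $[s_j,s_{j+1})\x\R^d$, define
$$
u(s,x):=v^p(s,X,x),\qquad
u'(s,x'):=\begin{cases}v^q(s,X',x')&\mbox{if }s_j\ge t',\\ v^q(t',\tilde X')&\mbox{if }s_j<t',\end{cases}
$$
and extend both functions by continuity to $s=s_{j+1}$. With $Y:=P^p_{s_j}[X]$ and $Y':=P^q_{s_j}[X']$, they are viscosity solutions for the generators $G:=F(\cdot,Y,\cdot)$ and $G':=\1_{\{s_j\ge t'\}}F(\cdot,Y',\cdot)$. By Definition \ref{def:vp},
\begin{equation}\label{eq:ends}
\begin{aligned}
u(s_j,X_{s_j})-u'(s_j,X'_{s_j})&=v^p(s_j,X)-v^q(s_j\vee t',X'),\\
u(s_{j+1},x)-u'(s_{j+1},x')&=v^p(s_{j+1},\tilde X)-v^q(s_{j+1}\vee t',\tilde X').
\end{aligned}
\end{equation}
The three maxima are
$$
m:=\|X\|,\qquad m':=\|X-X'\|_{[t,T]},\qquad o_l:=\|X-X_{\tau_l}\|_{[\tau_l,\tau_{l+1}]},\quad l\ge0.
$$
We set $W(s,x,x'):=A(s,x)+B(x-x')$, where $B:=\delta^{-4}U(m',\cdot)$ and
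$$
A(s,x):=1+U(m,x)+\delta^{-4}\Big(\frac12\sum_{l<k}o_l^4+\Big(2-\frac{s-\tau_k}{\eps}\Big)U(o_k,x-X_{\tau_k})\Big).
$$
The weight of the last term lies in $[1,2]$. Finally, for a constant $\lambda>0$,
$$
E(s):=\omega(\delta)\exp\Big(\lambda\big(1+T-s+\delta^{-2}(\theta-s)^+\big)\Big).
$$
We shall prove, by backward induction on $j$, that for all such $X,X'$,
\begin{equation}\label{eq:claim}
u(s,x)-u'(s,x')\le E(s)W(s,x,x')\qquad\mbox{on }[s_j,s_{j+1}]\x\R^{2d},
\end{equation}
provided that $\lambda$ exceeds a constant $C$. No constant in steps (ii)--(iv) depends on $\lambda$, $j$, $X$ or $X'$.

This implies the proposition. Indeed, take $j=0$ and $(X,X')=(\xr,\xr')$. Since $\eta_p(\tau)\ge t$ and $\eta_q(\tau)\ge t$, the paths $\Pi^p[\xr]$ and $\Pi^q[\xr']$ take the values $\xr_t$ and $\xr'_t$ at time $\tau$. Hence $m'=|\xr_t-\xr'_t|\le\delta$ by \eqref{eq:rho}, and $W(t,\xr_t,\xr'_t)\le3+2K^4$. Also $\theta-t\le t'-t+\eps\le(1+\sqrt T)\delta^2$, so that $E(t)\le e^{C\lambda}\omega(\delta)$. It remains to use the first line of \eqref{eq:ends}.

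\medskip
\noindent(ii) \emph{What $W$ controls.} Fix $(s,x,x')$ and let $R:=W(s,x,x')^{1/4}\ge1$. The maxima associated with $(\tilde X,\tilde X')$ are
$$
\tilde m=m\vee|x|,\qquad\tilde m'=m'\vee|x-x'|,\qquad\tilde o_k=o_k\vee|x-X_{\tau_k}|,
$$
together with $\tilde o_l=o_l$ for $l<k$ and $\tilde o_l=0$ for $l>k$. By \eqref{eq:U} and \eqref{eq:growth},
\begin{equation}\label{eq:size}
\tilde m'\vee\max_l\tilde o_l\le2\delta R,\qquad\|\tilde X\|+\|\tilde X'\|+|u(s,x)|+|u'(s,x')|\le CR.
\end{equation}
Let us deduce that
\begin{equation}\label{eq:dist}
\rho_\zeta\big(P^p_\zeta[\tilde X],P^q_\zeta[\tilde X']\big)\le C\delta R\qquad\mbox{for all }\zeta\in[\tau,T].
\end{equation}
By \eqref{eq:size}, $\tilde X$ and $\tilde X'$ oscillate by at most $C\delta R$ on any subinterval of $[t,T]$ of length at most $2\eps$. Moreover, for any path $Z$ and any $a\le\zeta$, the value $P^p_\zeta[Z]_a$ is a convex combination of values $Z_b$ with $|b-a|\le\eps$. The same is true for $q$. This has two consequences.

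On $(\tau,\zeta]$, the two frozen paths are within $C\delta R$ of $\tilde X$ and $\tilde X'$ respectively, hence within $C\delta R$ of each other.

On $[0,\tau]$, we have $P^p_\zeta[\tilde X]-\Pi^p[\xr]=P^p_\zeta[\tilde X-\xr]$, because $\eta_p(\zeta)\ge t$. This is bounded by $C\delta R$, since $\tilde X-\xr$ vanishes on $[0,t]$ and equals $\tilde X-\tilde X_t$ afterwards. Similarly, $\|P^q_\zeta[\tilde X']-\Pi^q[\xr']\|_{[0,\tau]}\le C\delta R$.

Now \eqref{eq:dist} follows from \eqref{eq:rho}, the triangle inequality for $\rho_\tau$ and the definition of $\delta$.

\medskip
\noindent(iii) \emph{The inequality \eqref{eq:claim} holds at $s=s_{j+1}$.} If $s_{j+1}=T$, then \eqref{eq:ends}, \eqref{eq:dist} and \eqref{eq:omega} give
$$
u-u'=g(\Pi^p[\tilde X])-g(\Pi^q[\tilde X'])\le CR\,\omega(\delta)\le E(T)W
$$
as soon as $e^\lambda\ge C$. Otherwise, let $\tilde W$ be the function associated with $(j+1,\tilde X,\tilde X')$. By \eqref{eq:ends} and the induction hypothesis, it suffices to check that $\tilde W\le W$ at $(s_{j+1},x,x')$. This follows from \eqref{eq:U}, as updating a maximum does not increase $U$. If $s_{j+1}=\tau_{k+1}$, the term of the $k$-th window is replaced by $\frac12\tilde o_k^4\le U(o_k,x-X_{\tau_k})$, and the new window contributes $U(0,0)=0$.

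\medskip
\noindent(iv) \emph{The maximum principle.} Suppose that \eqref{eq:claim} fails. By continuity, it fails at a point with $s>s_j$. Then, for $\beta>0$ small enough, the ratio
$$
\frac{u(s,x)-u'(s,x')}{e^{\beta/(s-s_j)}E(s)W(s,x,x')}
$$
has a supremum $M>1$. The ratio tends to $0$ as $s\downarrow s_j$, and also as $|x|+|x'|\to\infty$ since $W$ is quartic. It is at most $1$ for $s=s_{j+1}$, by (iii). So $M$ is attained at a point $(s,x,x')$ with $s_j<s<s_{j+1}$. Put $\ell(s):=Me^{\beta/(s-s_j)}E(s)$. Then $u-u'-\ell W$ attains its maximum $0$ at this point, where everything is evaluated from now on. We have
\begin{equation}\label{eq:ell}
\ell\ge\omega(\delta)\ge\sqrt c\,\delta,\qquad-\dot\ell\ge\lambda\big(1+\delta^{-2}\1_{\{s<\theta\}}\big)\ell.
\end{equation}
Set $h_A:=1+|D^2A|$ and $h_B:=1+|D^2B|$. Lemma \ref{lem:Ishii}, with $\Psi=\ell W$ and the parameter $\ell/3$, provides $\Gamma,\Gamma'\in\S^d$ such that
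\begin{gather}
\xi\cdot\Gamma\xi-\xi'\cdot\Gamma'\xi'\le\ell\big(h_A|\xi|^2+h_B|\xi-\xi'|^2\big)\qquad\mbox{for all }\xi,\xi'\in\R^d,\label{eq:matrix}\\
-\dot\ell\,W-\ell\,\partial_sA\le\Delta:=G\big(s,u,\ell(DA+DB),\Gamma\big)-G'\big(s,u',\ell DB,\Gamma'\big).\label{eq:visc}
\end{gather}
Write $o:=\tilde o_k$. From \eqref{eq:U}, \eqref{eq:size}, $\delta\le C$ and $W=R^4$, we get
\begin{equation}\label{eq:der}
R|DA|+R^2h_A\le C\Big(W+\frac{R^2o^2}{\delta^4}\Big),\qquad\delta R|DB|+\delta^2R^2h_B\le CW,\qquad-\partial_sA\ge\frac{o^4}{2\eps\delta^4}.
\end{equation}

\smallskip
(a) \emph{Assume that $s<\theta$.} Here the two generators are estimated separately. Taking $\xi'=0$, then $\xi=0$, in \eqref{eq:matrix} gives $\Gamma\le\ell(h_A+h_B)I_d$ and $\Gamma'\ge-\ell h_BI_d$. By the monotonicity of $G$ and $G'$, \eqref{eq:growthF} and \eqref{eq:size},
$$
\Delta\le CR+C\ell\big(R|DA|+R|DB|+R^2h_A+R^2h_B\big)\le C\delta^{-2}\ell W.
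$$
The last inequality uses \eqref{eq:der}, $o\le2\delta R$ and $\delta^{-2}\ell\ge\sqrt c/\delta\ge1/C$. Since $\partial_sA\le0$, \eqref{eq:ell} and \eqref{eq:visc} imply $\lambda\le C$.

\smallskip
(b) \emph{Assume that $s\ge\theta$.} Then $s_j\ge\theta$, so $G'=F(\cdot,Y',\cdot)$, and \eqref{eq:dist} with $\zeta=s$ reads $\rho_s(Y,Y')\le C\delta R$. Let $r,\mu,\sigma$ denote the coefficients at $(s,Y)$, and $r',\mu',\sigma'$ those at $(s,Y')$. Taking $\xi=\xi'$ in \eqref{eq:matrix} gives $\Gamma\le\Gamma'+\ell h_AI_d$. Recall that $u-u'=\ell W$. By Assumption \ref{ass}, \eqref{eq:omega}--\eqref{eq:H} and \eqref{eq:size}, the four parts of $\Delta$ satisfy
\begin{align*}
H\big(s,Y,u,\ell(DA+DB),\Gamma\big)-H\big(s,Y',u',\ell DB,\Gamma'\big)&\le CR\,\omega(\delta)+C\ell\big(W+|DA|+h_A\big),\\
ru-r'u'=r(u-u')+(r-r')u'&\le C\ell W+C\delta R^2,\\
\ell\mu\cdot DA+\ell(\mu-\mu')\cdot DB&\le C\ell\big(R|DA|+\delta R|DB|\big),\\
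\Tr\big[\sigma\sigma^\top\Gamma-\sigma'\sigma'^\top\Gamma'\big]&\le C\ell\big(R^2h_A+\delta^2R^2h_B\big).
\end{align*}
The last line is \eqref{eq:matrix} summed over the pairs of corresponding columns of $\sigma$ and $\sigma'$. We add these bounds, use \eqref{eq:ell} and \eqref{eq:der}, and then Young's inequality:
$$
\frac\Delta\ell\le CW+C\frac{R^2o^2}{\delta^4}\le CW+C\frac{\eps}{\delta^4}R^4+\frac{o^4}{2\eps\delta^4}\le CW-\partial_sA,
$$
because $\eps\le\delta^4$. Again, \eqref{eq:ell} and \eqref{eq:visc} imply $\lambda\le C$.

\smallskip
For $\lambda$ larger than these constants, both cases are impossible. This proves \eqref{eq:claim}.
\end{proof}

The theorem is now obtained by passing to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi,\pi'$ be admissible, $t\le t'$, and $\xr,\xr'\in\Om$ with $\|\xr\|\vee\|\xr'\|\le K$. Fix $\eps\in(0,T]$ and $\tau:=(t+\eps)\wedge T$. By Lemma \ref{lem:approx} and \eqref{eq:rhostop},
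$$
\lim_{n,n'\to\infty}\rho_\tau\big(\Pi^{\pi^n}[\xr_{t\wedge}],\Pi^{\pi'^{n'}}[\xr'_{t\wedge}]\big)=\rho_\tau(\xr_{t\wedge},\xr'_{t\wedge})\le(1+\kappa)\rho_t(\xr,\xr').
$$
Apply Proposition \ref{prop:key} to $\xr_{t\wedge}$ and $\xr'_{t\wedge}$, let $n,n'\to\infty$, and then let $\eps\downarrow0$. In view of \eqref{eq:omega}, and after enlarging $C_K$,
$$
\limsup_{n,n'\to\infty}\big|v^{\pi^n}(t,\xr)-v^{\pi'^{n'}}(t',\xr'_{t\wedge})\big|\le C_K\,\omega\big(\rho_t(\xr,\xr')+|t'-t|^{1/2}\big).
$$
The right-hand side vanishes for $(t',\xr')=(t,\xr)$. With $\pi'=\pi$, this shows that $(v^{\pi^n}(t,\xr))_{n\ge1}$ is a Cauchy sequence, whose limit is by definition the unique $\pi$-approximate viscosity solution. This is (i). With $\pi'$ arbitrary, it gives (iii). The choices $t'=t$ and $\xr'=\xr$ give the two estimates in (ii).
\end{proof}

\begin{Remark}
Take $\eps=|p|$ and $q=\pi^n$ in Proposition \ref{prop:key}, and let $n\to\infty$. For any grid $p$ and any $\xr\in\Om$ stopped at $t$ with $\|\xr\|\le K$, we obtain
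$$
|v^p(t,\xr)-\vr(t,\xr)|\le C_K\,\omega\Big(\rho_{(t+|p|)\wedge T}\big(\Pi^p[\xr],\xr\big)+|p|^{1/4}\Big).
$$
This rate has the same form and exponent as the one in \cite[Remark 2.13]{BLT}.
\end{Remark}

\end{document}
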